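\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,enumerate}
\def\Om{\Omega}
\def\ov{\overline}
\def\C{\mathbb C}
\def\ve{\varepsilon}
\def\va{\varphi}
\def\de{\delta}
\def\la{\lambda}
\def\al{\alpha}
\def\I{\mathcal I}
\def\F{\mathcal F}
\def\db{\bar\partial}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defn}[theorem]{Definition}

\begin{document}

\title[Green functions and bounded holomorphic functions]{Multipole Green functions and bounded holomorphic functions on Lipschitz pseudoconvex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that on every bounded pseudoconvex domain of $\C^n$ with Lipschitz boundary, the pluricomplex Green function with $N$ poles is approximated, up to the boundary, by functions $\frac1p\max_{0\le j\le n}\log|f_j|$, where the $f_j$ are bounded by $1$ and vanish to order $p$ at the poles. For poles in a fixed compact set, the error consists of a factor $1+O(1/p)$ and a term $O(\log(2pN)/p)$, however the poles collide. The rate $(\log p)/p$ is optimal. Earlier results were qualitative and required Stein neighbourhoods of the closure. We also show that every negative plurisubharmonic function on such a domain is a limit of functions $\frac1p\log|f|$ with $|f|\le1$. For infinitely many poles, the approximation of the Green function fails even in the ball.
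\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\Om$ is a bounded domain in $\C^n$ and $\de(z)$ is the distance from $z$ to $\C^n\setminus\Om$. We write $PSH^-(\Om)$ for the cone of nonpositive plurisubharmonic functions, and $A(\Om)$ for the algebra of holomorphic functions which are continuous on $\ov\Om$. Lelong's Green function with poles on a discrete set $S\subset\Om$ is
$$G_S:=\sup\{u\in PSH^-(\Om): u(z)\le\log|z-a|+O(1)\text{ near each }a\in S\}.$$
If $\Om$ is hyperconvex and $S$ is finite, then $e^{G_S}$ is continuous on $\ov\Om$ and equals $1$ on $\partial\Om$ \cite{De1}, \cite{Le}.

Let $\I^p_S$ be the ideal of holomorphic functions on $\Om$ vanishing to order at least $p$ on $S$, and put
$$G^{(p)}_S:=\sup\Big\{\frac1p\log|f|: f\in\I^p_S,\ |f|\le1\Big\}.$$
The inequality $G_S^{(p)}\le G_S$ is the Schwarz lemma for which multipole Green functions were introduced. We ask whether it becomes sharp as $p\to\infty$, how fast, and how many functions $f$ are needed.

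Positive answers are known when $\Om$ is \emph{strictly hyperconvex}, that is, $\Om=\{\rho<0\}$ with $\rho$ continuous and plurisubharmonic near $\ov\Om$. For one pole, convergence is a theorem of Nivoche \cite{Ni}. Nguyen Quang Dieu and Thomas \cite[Theorem 1.11]{Di-Th} treated colliding poles and obtained approximation on compact sets, without a rate, by $3n$ functions. Both proofs follow Demailly's method \cite{De2}: they construct square integrable functions on a larger pseudoconvex domain and restrict them to $\Om$. This is impossible on some smoothly bounded domains, such as the worm domains of \cite{Di-Fo}. By Catlin \cite{Ca} and Hakim and Sibony \cite{Ha-Si}, smoothly bounded pseudoconvex domains do carry many bounded holomorphic functions, but those results give no control of the kind needed here.

Hyperconvexity alone is not enough. If $\Om$ is the unit disc minus a small copy of the ternary Cantor set, then bounded holomorphic functions extend to the disc, and $G_S^{(p)}$ is the Green function of the disc for all $p$. We show that a mild condition on the boundary suffices.

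\begin{defn}
We say that $\Om$ is a \emph{Lipschitz domain} if near each boundary point, in suitable real orthonormal coordinates, it is the region above the graph of a Lipschitz function.
\end{defn}

Pseudoconvex Lipschitz domains are hyperconvex \cite{De1}. Here is the main result.

\begin{theorem}\label{main}
Let $\Om\subset\C^n$ be a bounded pseudoconvex Lipschitz domain. There are constants $C$, depending only on $\Om$, and $c_n$, depending only on $n$, with the following property. Let $S\subset\Om$ have $N\ge1$ points, let $d:=\min\{1,\dist(S,\partial\Om)\}$, let $p\ge1$, and put $\Lambda:=2pN/d$.
\begin{enumerate}[(a)]
\item On $\Om$ we have
$$\Big(1+\frac{n-1}p\Big)G_S-C\,\frac{\log\Lambda}p\le G^{(p)}_S\le G_S.$$
\item There exist $f_0,\dots,f_n\in\I^p_S\cap A(\Om)$ such that on $\ov\Om$
$$\Big(1+\frac{c_n}p\Big)G_S-C\,\frac{\log\Lambda}p\le\frac1p\max_{0\le j\le n}\log|f_j|\le G_S.$$
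In particular, their common zero set in $\ov\Om$ is exactly $S$.
\end{enumerate}
\end{theorem}

As far as we know, even the convergence $G^{(p)}_S\to G_S$ for one pole is new for smoothly bounded pseudoconvex domains.

The distances between the poles do not appear in the estimates, so these pass to the limit when poles collide. There is also an infinitesimal version, which was studied in \cite{Ni} in the strictly hyperconvex case. For $a\in\Om$ and $v\in\C^n$, the Azukawa metric and the Carath\'eodory--Reiffen metric of order $p$ are
$$\mathcal A(a;v):=\limsup_{\zeta\to0}\frac{e^{G_a(a+\zeta v)}}{|\zeta|},\qquad
\gamma^{(p)}(a;v):=\sup_{f\in\I^p_a,\ |f|\le1}\Big|\frac{\partial_v^pf(a)}{p!}\Big|^{1/p}.$$

\begin{cor}\label{limits}
Let $\Om$ be a bounded pseudoconvex Lipschitz domain.
\begin{enumerate}[(a)]
\item Let $S_k$ be sets of $N$ points in a compact set $K\subset\Om$, and suppose that $G_{S_k}$ tends to a plurisubharmonic function $g$ in $L^1_{loc}$. For every $p\ge2$ there exist $f_0,\dots,f_n\in A(\Om)$, which are uniform limits along a subsequence of functions $f_{j,k}\in\I^p_{S_k}$, such that on $\Om$
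$$\Big(1+\frac{c_n}p\Big)g-C(\Om,K)\frac{\log(pN)}p\le\frac1p\max_j\log|f_j|\le g.$$
\item For all $a\in\Om$ and $v\in\C^n$, $\ \lim_{p\to\infty}\gamma^{(p)}(a;v)=\mathcal A(a;v)$.
\end{enumerate}
\end{cor}

The method applies to other plurisubharmonic functions as well.

\begin{theorem}\label{psh}
Let $\Om\subset\C^n$ be a bounded pseudoconvex Lipschitz domain and let $u\not\equiv-\infty$ be plurisubharmonic on $\Om$.
\begin{enumerate}[(a)]
\item If $u$ is H\"older continuous on $\ov\Om$, then for every $p\ge2$ there exist $f_0,\dots,f_n\in A(\Om)$ such that on $\ov\Om$
$$u-C(\Om,u)\frac{\log p}p\le\frac1p\max_{0\le j\le n}\log|f_j|\le u.$$
\item If $u$ is continuous on $\ov\Om$, it is a uniform limit on $\ov\Om$ of functions of this form.
\item If $u\le0$, it is a limit in $L^1_{loc}$ of functions $\frac1p\log|f|$ with $f\in A(\Om)$ and $|f|\le1$.
\end{enumerate}
\end{theorem}

{\bf Remarks.}
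\begin{enumerate}[(a)]
\item The number $n+1$ in Theorem \ref{psh} is optimal. With $n$ functions the approximants are maximal wherever they are locally bounded, and so are their uniform limits. For approximation on compact subsets of Stein manifolds, Aytuna and Zakharyuta \cite{Ay-Za} used $2n+1$ functions, and reached $n+1$ for plane domains and for $n$-circular functions.
\item A strictly hyperconvex domain need not be Lipschitz. However, we may apply Theorem \ref{main} to a smoothly bounded pseudoconvex domain lying between $\ov\Om$ and the neighbourhood given by \cite[Lemma 3.1]{Di-Th}. This gives the approximation of \cite[Theorem 1.11]{Di-Th} with $n+1$ functions in place of $3n$.
\end{enumerate}

Neither the term $\log p$ nor the term $\log(N/d)$ in Theorem \ref{main} can be replaced by a quantity of smaller order, and the finiteness of $S$ is essential.

\begin{prop}\label{sharp}
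\begin{enumerate}[(a)]
\item There exist a bounded pseudoconvex Lipschitz domain $\Om\subset\C^2$, a compact set $K\subset\Om$ and $c>0$ such that for every large $p$ one can find $a,z\in K$ with
$$G_a(z)=-\log2,\qquad G_a^{(p)}(z)\le G_a(z)-c\,\frac{\log p}p.$$
\item Let $\Om$ be the unit ball of $\C^2$ and $T\ge1$. There exist $c>0$ and arbitrarily large $N$ such that, whenever $1\le p\le c\log N$, some set $S$ of $N$ points with $\dist(S,\partial\Om)\ge1/N$ and $0\notin S$ satisfies
$$G_S^{(p)}(0)\le T\,G_S(0)-c\,\frac{\log N}p.$$
\item The unit ball of $\C^2$ contains a discrete set $S$ with $G_S\not\equiv-\infty$ on which no nonzero bounded holomorphic function vanishes.
\end{enumerate}
\end{prop}

In (b), $N$ and $1/d$ grow together. We do not decide whether $\log N$ and $\log(1/d)$ are needed separately.

The positive results rest on an extension theorem of Ohsawa--Takegoshi type with pointwise bounds up to the boundary. Write
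$$L_\ve:=\{z\in\Om:\de(z)<\ve\},\qquad\|f\|^2_\va:=\int_\Om|f|^2e^{-\va},$$
$$\osc_\ve\va:=\sup\{|\va(z)-\va(\zeta)|: z,\zeta\in L_\ve,\ |z-\zeta|\le\ve\}.$$
A bound on $\osc_\ve\va$ includes the requirement that $\va$ be finite on $L_\ve$. It puts no restriction on the singularities of $\va$ elsewhere.

\begin{theorem}\label{ext}
Let $\Om$ be a bounded pseudoconvex Lipschitz domain. There exist $\ve_0,C>0$ such that, if $0<\ve\le\ve_0$, $\va\in PSH(\Om)$, $\osc_\ve\va\le1$, $a\in\Om$ and $\va(a)>-\infty$, then some $F\in A(\Om)$ satisfies
$$F(a)=e^{\va(a)/2},\qquad\|F\|_\va\le\ve^{-C},\qquad|F|+|\nabla F|\le\ve^{-C}e^{\va/2}\ \text{ on }L_{\ve/2}.$$
\end{theorem}

For weights of size $p$ the loss $\ve^{-C}$ will be a power of $p$, which disappears on taking $p$-th roots. To prove Theorem \ref{ext} we repeatedly extrapolate a holomorphic function towards the boundary, at geometrically decreasing scales, and correct the result by solving a $\db$-equation. The corrections are made small by a weight $e^{-t|z|^2}$ with $t$ large, a device due to Kohn \cite{Ko}. Inward translations near a nonsmooth boundary were used for plurisubharmonic functions in \cite{De1}, \cite{Fo-Wi} and \cite{AHP}.

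\section{Proof of Theorem \ref{ext}}

In this section and the next, $\Om$ is a bounded pseudoconvex Lipschitz domain. Unless stated otherwise, $C$ is a constant depending only on $\Om$, which may change from line to line. We always take $\ve\le1/2$, so that constant factors can be absorbed in $\ve^{-C}$. For holomorphic $f$, $D^kf$ is the vector of its derivatives of order $k$.

We use two classical results, valid for any $\va\in PSH(\Om)$.
\begin{itemize}
\item (H\"ormander \cite[\S4.4]{Ho}.) Let $t>0$, $\Phi=\va+t|z|^2$, and let $\beta$ be a $\db$-closed $(0,1)$-form with $\|\beta\|_\Phi<\infty$. Then $\db u=\beta$ has a solution with $\|u\|_\Phi^2\le\frac2t\|\beta\|^2_\Phi$.
\item (Ohsawa--Takegoshi \cite{Oh-Ta}.) If $\va(a)>-\infty$, there is a holomorphic $f$ with $f(a)=e^{\va(a)/2}$ and $\|f\|_\va\le C$.
\end{itemize}
We also use two standard properties of bounded Lipschitz domains. For $z\in\Om$ and $r\le1$, the volume of $\Om\cap B(z,r)$ is at least $r^{2n}/C$. Any $z,\zeta\in\Om$ are joined in $\Om$ by a path of length at most $C|z-\zeta|$. In particular, a holomorphic function with bounded gradient is Lipschitz and belongs to $A(\Om)$.

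\begin{lemma}\label{field}
There exist $\sigma>0$ and a smooth compactly supported map $X:\C^n\to\C^n$ such that
$$\de(z+sX(z))\ge\de(z)+s\qquad\text{for }z\in L_\sigma,\ 0\le s\le\sigma.$$
\end{lemma}

\begin{proof}
Near a given boundary point, a long enough vertical vector $v$ satisfies $B(x+sv,s)\subset\Om$ for all nearby $x\in\Om$ and all small $s>0$. Letting $x$ run over $B(z,\de(z))$, we get $\de(z+sv)\ge\de(z)+s$ for $z\in\Om$ in a smaller neighbourhood. Cover $\partial\Om$ by finitely many of these smaller neighbourhoods, with vectors $v_i$. Choose nonnegative smooth functions $\chi_i$ compactly supported in them, with $\sum\chi_i=1$ near $\partial\Om$, and put $X=\sum\chi_iv_i$. The inequality follows by performing the translations by $s\chi_i(z)v_i$ one after another.
\end{proof}

Fix $b\ge1$ bounding $|X|$ and the Lipschitz constant of $X$, and put $M:=n+3$.

Let $\va\in PSH(\Om)$ satisfy $\osc_\ve\va\le2$, let $t\ge1$ and $\Phi:=\va+t|z|^2$. For $E\subset\Om$ write $\|g\|_E^2:=\int_E|g|^2e^{-\Phi}$. If $\ve$ is small in terms of $\Om$ and $t$, then $\osc_\ve\Phi\le3$. Fubini's theorem then gives the following, for $E_1\subset L_{3\ve/4}$, $E_2\subset\Om$ and $r\le\ve/4$:
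\begin{equation}\label{fubini}
\text{if }\ |g_1(z)|^2\le r^{-2n}\int_{B(z,r)\cap E_2}|g_2|^2\ \text{ on }E_1,\quad\text{then }\ \|g_1\|_{E_1}\le C\|g_2\|_{E_2}.
\end{equation}
It is essential that this constant does not depend on $t$.

For $f$ holomorphic on $\Om$ and $0<s\le\ve^2$, define the finite quantity
$$\al(f,s):=\|D^Mf\|_{\{s/4<\de\le\ve/8\}}+\ve^{-1}\|D^Mf\|_{\{\ve/8<\de<3\ve/4\}}.$$

\begin{lemma}\label{step}
There is $C_0\ge1$, depending only on $\Om$, with the following property. Let $t\ge1$, $\la\ge2$, and let $\ve$ be small enough in terms of $\Om$ and $t$. For every $f$ holomorphic on $\Om$ and $0<s\le\ve^2$, there is $g$ holomorphic on $\Om$ with
\begin{align}
\|g-f\|_{\{\de>s/2\}}&\le C_0s^M\al(f,s),\label{close}\\
\al(g,s/\la)&\le C_0\big(1+\la^M(s+t^{-1/2})\big)\al(f,s).\label{growth}
\end{align}
\end{lemma}

\begin{proof}
The constants in this proof depend neither on $t$ nor on $\la$. Write $\al=\al(f,s)$, and for $z\in L_{\ve/2}$ put
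$$f^*(z):=\sup\{|D^Mf(\zeta)|:|\zeta-z|\le(Mb+1)s,\ \de(\zeta)\ge s/2\}.$$
The sub-mean value inequality on the balls $B(\zeta,s/4)$, together with \eqref{fubini}, gives
\begin{equation}\label{max}
\|f^*\|_{L_{\ve/2}}+\ve^{-1}\|f^*\|_{\{\ve/4\le\de<\ve/2\}}\le C\al.
\end{equation}

\emph{Construction of $g$.} Let $\Delta_vf(z):=f(z)-f(z+v)$ and
$$H(z,v):=f(z)-\Delta_v^Mf(z)=\sum_{i=1}^M(-1)^{i-1}\binom Mi f(z+iv),$$
where $i$ is a summation index. Since $i\binom Mi=M\binom{M-1}{i-1}$, we have
$$\frac{\partial H}{\partial v_l}(z,v)=M\,(\Delta_v^{M-1}\partial_lf)(z+v).$$
Writing finite differences as integrals of derivatives, we get
\begin{align}
|H(z,v)-f(z)|&\le C|v|^M\sup_{0\le\tau\le M}|D^Mf(z+\tau v)|,\label{H0}\\
|\partial_vH(z,v)|&\le C|v|^{M-1}\sup_{1\le\tau\le M}|D^Mf(z+\tau v)|,\label{H1}
\end{align}
whenever the segments involved lie in $\Om$. Note that \eqref{H1} involves only $\tau\ge1$.

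Choose a smooth $\theta:\C^n\to[0,1]$, equal to $1$ where $\de\le\ve/4$ and to $0$ where $\de\ge\ve/2$, with $|\nabla\theta|\le C/\ve$. Put
$$Y:=\theta X,\qquad R(z):=H(z,sY(z)).$$
By Lemma \ref{field}, $R$ is a well defined smooth function on $\Om$. Where $\de\ge\ve/2$ we have $R=f$ and $\db R=0$.

For $z\in L_{\ve/2}$ and $1\le\tau\le M$ we have $\de(z+\tau sY(z))\ge s$, because either $\theta(z)=1$ or $\de(z)>\ve/4$. As $H$ is holomorphic in $(z,v)$, \eqref{H1} yields $|\db R|\le Cs^M|\nabla Y|f^*$ on $L_{\ve/2}$. Thus $\|\db R\|_\Om\le Cs^M\al$ by \eqref{max}. H\"ormander's theorem provides $u$ such that $g:=R-u$ is holomorphic and
\begin{equation}\label{corr}
\|u\|_\Om\le Ct^{-1/2}s^M\al.
\end{equation}
By \eqref{H0} and Lemma \ref{field}, $|R-f|\le Cs^Mf^*$ on $\{s/2<\de<\ve/2\}$. With \eqref{max} and \eqref{corr}, this proves \eqref{close}.

\emph{Proof of \eqref{growth}.} By Cauchy's estimates on balls of radius $\ve/16$, \eqref{fubini} and \eqref{close},
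$$\ve^{-1}\|D^M(g-f)\|_{\{\ve/8<\de<3\ve/4\}}\le C\ve^{-M-1}s^M\al\le C\al,$$
since $s\le\ve^2$. So the second term of $\al(g,s/\la)$ is at most $C\al$.

For the first term, let $s/(4\la)<\de(z)\le\ve/8$ and $r:=s/(8\la)$. Then $B(z,r)\subset\Om$, and $Y=X$ on this ball. Freeze the vector $v:=sX(z)$ and let $K:=H(\cdot,v)$. This function is holomorphic on $B(z,r)$, and $|D^MK(z)|\le Cf^*(z)$.

Let $\zeta\in B(z,r)$, let $v'$ lie on the segment from $v$ to $sX(\zeta)$, and let $1\le\tau\le M$. Then $|v'-v|\le bsr$. Hence $\zeta+\tau v'$ lies within $2r\le s/2$ of the point $z+\tau v$, where $\de\ge s$. So \eqref{H1} gives
$$|R-K|\le Cs^Mrf^*(z)\quad\text{on }B(z,r).$$
Cauchy's estimate for the holomorphic function $g-K=(R-K)-u$ now shows that
$$|D^Mg(z)|\le C(1+\la^Ms)f^*(z)+C\la^Ms^{-M}\Big(r^{-2n}\int_{B(z,r)}|u|^2\Big)^{1/2}.$$
We conclude by \eqref{max}, \eqref{fubini} and \eqref{corr}.
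\end{proof}

Iterating this lemma gives a pointwise estimate for $\db$.

\begin{prop}\label{dbar}
There exist $\ve_1,\kappa>0$, depending only on $\Om$, with the following property. Let $0<\ve\le\ve_1$ and $\va\in PSH(\Om)$ with $\osc_\ve\va\le2$. Let $h\in C^\infty(\Om)$ and $B>0$ satisfy
$$\|\db h\|_\va\le B,\qquad|\nabla h|\le Be^{\va/2}\ \text{ on }L_\ve.$$
Then there is $F\in A(\Om)$ with
$$\|F-h\|_\va\le B\ve^{-\kappa},\qquad|F-h|+|\nabla F|\le B\ve^{-\kappa}e^{\va/2}\ \text{ on }L_{\ve/2}.$$
\end{prop}

\begin{proof}
We may assume $B=1$. Choose, in this order, $\la:=2C_0$, then $t:=4\la^{2M}$, then $\ve_1$ so small that Lemma \ref{step} applies and $\la^M\ve_1^2\le1/2$. Then \eqref{growth} gives
$$\al(g,s/\la)\le\la\,\al(f,s).$$
Now $\la$ and $t$ depend only on $\Om$, and the weights $e^{-\Phi}$ and $e^{-\va}$ are comparable.

We first record an interior estimate. Let $r\le\ve^2$ and $r\le\de(z)<3\ve/4$. On $B(z,r/2)$ we have $|h-h(z)|\le Ce^{\va(z)/2}$. So for any holomorphic $g$, Cauchy's estimates for $g-h(z)$ on this ball give
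\begin{equation}\label{interior}
|g(z)-h(z)|+\sum_{k=1}^M|D^kg(z)|\le Cr^{-n-M}\big(1+\|g-h\|_{\{\de>r/2\}}\big)e^{\va(z)/2}.
\end{equation}

By H\"ormander's theorem there is a holomorphic $g_0$ with $\|g_0-h\|_\Om\le C$. Put $s_j:=\ve^2\la^{-j}$. By \eqref{interior} with $r=\ve^2/4$, the number $\al_0:=\al(g_0,s_0)$ is at most $\ve^{-C}$. Lemma \ref{step} produces holomorphic functions $g_j$ with
$$\al(g_j,s_j)\le\la^j\al_0,\qquad\|g_{j+1}-g_j\|_{\{\de>s_j/2\}}\le C_0s_j^M\la^j\al_0.$$
The last bounds decrease geometrically, with ratio $\la^{1-M}$. Hence $g_j$ converges locally uniformly to a holomorphic function $F$, and
\begin{equation}\label{tail}
\|F-g_j\|_{\{\de>s_j/2\}}\le Cs_j^M\la^j\al_0.
\end{equation}
The case $j=0$ and \eqref{interior} give
\begin{equation}\label{inside}
\begin{gathered}
\|F-h\|_{\{\de>\ve^2/2\}}\le\ve^{-C},\\
|F-h|+\sum_{k=1}^M|D^kF|\le\ve^{-C}e^{\va/2}\quad\text{on }\{\ve^2\le\de<3\ve/4\}.
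\end{gathered}
\end{equation}

If $s_j<\de(z)\le s_{j-1}$ with $j\ge1$, we work on $B(z,s_j/2)$. The sub-mean value inequality for $D^Mg_j$, and Cauchy's estimate for $F-g_j$ with \eqref{tail}, give $|D^MF(z)|\le Cs_j^{-n}\la^j\al_0e^{\va(z)/2}$. Since $\la^j\le1/s_j$, this and \eqref{inside} show that
$$|D^MF|\le\ve^{-C}\de^{-n-1}e^{\va/2}\quad\text{on }L_{3\ve/4}.$$

Finally let $\de(z)<\ve^2$, and put $z_\tau:=z+\tau X(z)$ for $0\le\tau\le\ve^2$, so that $\de(z_\tau)\ge\tau$. Expand $\tau\mapsto D^1F(z_\tau)$ by Taylor's formula about $\tau=\ve^2$, and evaluate at $\tau=0$. The polynomial part is controlled by \eqref{inside}. As $M-2=n+1$, the remainder is at most
$$C\int_0^{\ve^2}\tau^{M-2}|D^MF(z_\tau)|\,d\tau\le\ve^{-C}e^{\va(z)/2}.$$
This proves the bound for $\nabla F$ on $L_{\ve/2}$. Integrating $\nabla(F-h)$ along the same segment gives the pointwise bound for $F-h$. Together with \eqref{inside}, that bound gives the estimate of $\|F-h\|_\va$. Since $\va$ is bounded on $L_\ve$, the gradient of $F$ is bounded, and $F\in A(\Om)$.
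\end{proof}

\begin{proof}[Proof of Theorem \ref{ext}]
We apply Proposition \ref{dbar} with a modified weight $\psi\le\va+C$, and with $\ve^4$ or $\ve^3$ in place of $\ve$. It is enough to obtain the pointwise bound on $L_{\ve^4/2}$, because on the rest of $L_{\ve/2}$ it follows from $\|F\|_\va\le\ve^{-C}$ and Cauchy's estimates.

\emph{Case 1: $\de(a)\ge\ve^3/2$.} Let $f$ be given by the Ohsawa--Takegoshi theorem. Let $\chi$ be a cut-off function equal to $1$ where $\de\ge\ve^3/4$ and to $0$ where $\de\le\ve^3/8$, with $|\nabla\chi|\le C\ve^{-3}$. Put
$$h:=\chi f,\qquad\psi:=\va+2n\log|z-a|.$$
For small $\ve$ we have $\osc_{\ve^4}\psi\le2$, $h=0$ on $L_{\ve^4}$, and $\|\db h\|_\psi\le\ve^{-C}$. Let $F$ be given by Proposition \ref{dbar}. Near $a$, the function $F-h$ is holomorphic and $|F-h|^2|z-a|^{-2n}$ is integrable, so $F(a)=f(a)$. The other bounds follow from $\psi\le\va+C$ and $\|h\|_\va\le C$.

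\emph{Case 2: $\de(a)<\ve^3/2$.} Let $\chi$ be a cut-off function supported in $B(a,\ve/2)$ and equal to $1$ on $B(a,\ve/4)$, with $|\nabla\chi|\le C/\ve$. With $m:=3\kappa+2$, put
$$h:=e^{\va(a)/2}\chi,\qquad\psi:=\va+m\log(|z-a|^2+\ve^4).$$
The gradient of the added term is at most $m\ve^{-2}$, so $\osc_{\ve^3}\psi\le2$ for small $\ve$. Moreover $|\nabla h|\le C\ve^{-1-m}e^{\psi/2}$ on all of $\Om$. So Proposition \ref{dbar} applies with $B=C\ve^{-1-m}$. Since $e^{\psi(a)/2}=\ve^{2m}h(a)$, the resulting function satisfies
$$|F(a)-h(a)|\le C\ve^{-1-m-3\kappa+2m}h(a)=C\ve\,h(a)\le\tfrac12h(a).$$
As $\psi\le\va+C$ and $|h|\le Ce^{\va/2}$, the function $h(a)F/F(a)$ has the required properties.
\end{proof}

\section{Proofs of Theorem \ref{main}, Corollary \ref{limits} and Theorem \ref{psh}}

Theorem \ref{ext} supplies one function for each point. The next lemma replaces this family by $n+1$ random linear combinations. It is a quantitative substitute for the general position arguments of \cite{Ay-Za} and \cite{Di-Th}, and it does not increase $p$.

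\begin{lemma}\label{select}
Let $U\subset\Om$ be open, and let $w:U\to(0,\infty)$ and $r:U\to(0,1]$ be continuous. Let $\F$ be a uniformly bounded family of holomorphic functions on $\Om$ which contains $\sum_{i=1}^\infty c_ig_i$ whenever $g_i\in\F$ and $\sum|c_i|\le1$. Assume that for all $z\in U$ and $\zeta\in\Om$ with $|\zeta-z|\le r(z)$:
\begin{enumerate}[(i)]
\item $\zeta\in U$, and $w(\zeta)/w(z)$ and $r(\zeta)/r(z)$ lie in $[e^{-n},e^n]$;
\item $|f(\zeta)-f(z)|\le w(z)|\zeta-z|/r(z)$ for all $f\in\F$;
\item some $F_z\in\F$ satisfies $|F_z(z)|\ge r(z)w(z)$.
\end{enumerate}
Then there exist $f_0,\dots,f_n\in\F$ with $\max_j|f_j|\ge r^\nu w/C$ on $U$, where $\nu:=2n+(2n+1)(4n+2)$.
\end{lemma}

\begin{proof}
For $k\ge0$ let $E_k:=\{2^{-k-1}<r\le2^{-k}\}$, and let $Z_k$ be a maximal $4^{-k}/8$-separated subset of $E_k$. Then $\#Z_k\le C2^{4nk}$. So the numbers $\omega_k:=c\,2^{-(4n+1)k}$ satisfy $\sum\omega_k\#Z_k\le1$ for some $c>0$ depending only on $\Om$. Take independent random vectors $\xi_a$, uniformly distributed in the unit polydisc of $\C^{n+1}$, and set
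$$f=(f_0,\dots,f_n):=\sum_k\sum_{a\in Z_k}\omega_kF_a\,\xi_a.$$
Each $f_j$ belongs to $\F$.

Given $z\in E_k$, there is $a\in Z_k$ with $|z-a|\le r(a)^2/2$. By (ii) and (iii), $|F_a(z)|\ge r(a)w(a)/2$. By (i), it follows that $\omega_k|F_a(z)|\ge r(z)^{4n+2}w(z)/C$.

Since $2n+1$ is less than the real dimension of $\C^{n+1}$, we have $\mathbb E|y+\mu\xi_a|^{-2n-1}\le C|\mu|^{-2n-1}$ for all $y\in\C^{n+1}$ and $\mu\ne0$. Integrating first with respect to $\xi_a$, we find
$$\mathbb E|f(z)|^{-2n-1}\le C\big(r(z)^{4n+2}w(z)\big)^{-2n-1}.$$
By Fubini's theorem, we can fix the $\xi_a$ so that
\begin{equation}\label{moment}
\int_U\Big(\frac{r^{4n+2}w}{|f|}\Big)^{2n+1}\le C.
\end{equation}

Suppose that $|f(z)|\le\eta w(z)$ for some $z\in U$ and $0<\eta\le1$. By (ii), $|f|\le C\eta w(z)$ on $\Om\cap B(z,\eta r(z))$, a set of volume at least $(\eta r(z))^{2n}/C$. Then (i) and \eqref{moment} give
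$$(\eta r(z))^{2n}\big(r(z)^{4n+2}/\eta\big)^{2n+1}\le C,$$
that is, $\eta\ge r(z)^\nu/C$. The lemma follows.
\end{proof}

We also need to know how fast $G_S$ tends to $0$ at the boundary.

\begin{lemma}\label{decay}
There is $\eta\in(0,1]$, depending only on $\Om$, such that in the notation of Theorem \ref{main},
$$G_S\ge-CNd^{-2}\de^\eta\quad\text{on }L_{d/2}.$$
\end{lemma}

\begin{proof}
By Harrington's theorem \cite{Har}, there exist $\eta\in(0,1]$ and $\rho\in PSH(\Om)$ with $\de^\eta/C\le-\rho\le C\de^\eta$. Let $a\in S$ and $\ell(z):=\log(|z-a|/\operatorname{diam}\Om)$. For $T=Cd^{-2}$ with $C$ large, $T\rho\le\ell$ on $\{d/4\le|z-a|\le d/2\}$. So the function equal to $\ell$ on $B(a,d/2)$ and to $\max\{\ell,T\rho\}$ elsewhere is a competitor for $G_a$. Hence $G_a\ge T\rho$ on $L_{d/2}$, and we conclude from $G_S\ge\sum_{a\in S}G_a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
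Write $G=G_S$ and $q:=p+n-1$. By Lemma \ref{decay}, we can take $\ve:=\Lambda^{-C_1}$, with $C_1$ depending only on $\Om$, such that $\ve\le\min\{\ve_0,d/2\}$ and
\begin{equation}\label{layer}
G\ge-\frac1{2q}\quad\text{on }L_\ve.
\end{equation}
Let
$$\F:=\{f\in\I^p_S:|f|\le1,\ |\nabla f|\le1\}\subset A(\Om).$$
By the definition of $G$, every $f\in\F$ satisfies $|f|\le e^{pG}$.

(a) For $z\in\Om\setminus S$, apply Theorem \ref{ext} at $z$ with $\va=2qG$. As $\va\le0$, the resulting function satisfies $|F|+|\nabla F|\le\ve^{-C}$ on $L_{\ve/2}$, and also on the rest of $\Om$ by Cauchy's estimates. Near $a\in S$, the function $|F(x)|^2|x-a|^{-2q}$ is integrable, so $F$ vanishes at $a$ to order at least $q-n+1=p$. After division by $\ve^{-C}$ we obtain
\begin{equation}\label{peak}
F_z\in\F,\qquad|F_z(z)|\ge\Lambda^{-C_2}e^{qG(z)},
\end{equation}
with $C_2$ depending only on $\Om$. This proves (a).

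(b) We first estimate the modulus of continuity of $G$. The argument is that of \cite[Lemma 2.2]{Di-Th}, with the polynomial of degree $N$ used there replaced by a function given by part (a). Put
$$r_0(z):=\frac\ve8\Lambda^{-C_2}e^{nG(z)}.$$
We claim that for $z\notin S$,
\begin{equation}\label{oneside}
G(\zeta)\le G(z)+\frac1{2q}\qquad\text{if }\de(z)>\frac\ve4\text{ and }|\zeta-z|\le r_0(z).
\end{equation}
Indeed, \eqref{peak} for $p=1$ gives $g\in\I^1_S$ with $|g|\le1$ and $|g(z)|\ge\Lambda^{-C_2}e^{nG(z)}$. The holomorphic map
$$\Psi(x):=x+\frac{g(x)}{g(z)}(\zeta-z)$$
fixes each point of $S$, sends $z$ to $\zeta$, and moves points by at most $\ve/8$. Consider the function equal to $\max\{G,G\circ\Psi-\frac1{2q}\}$ on $\{\de>\ve/4\}$ and to $G$ elsewhere. By \eqref{layer} it equals $G$ on $L_\ve$. It is therefore plurisubharmonic, and it is a competitor in the definition of $G$. Evaluating at $z$ gives \eqref{oneside}.

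Next, for $z\in\Om\setminus S$ and $\zeta\in\Om$,
\begin{equation}\label{twoside}
|G(\zeta)-G(z)|\le\frac1p\qquad\text{if }|\zeta-z|\le e^{-n}r_0(z).
\end{equation}
If $\de(z)<\ve/2$, this follows from \eqref{layer}. Otherwise the segment $[z,\zeta]$ lies in $\{\de>\ve/4\}$, and \eqref{oneside} bounds $G(\zeta)$ from above. If the lower bound failed, continuity of $e^G$ would give $\zeta'\in[z,\zeta]$ with $G(\zeta')=G(z)-1/p$. Then $r_0(\zeta')\ge e^{-n}r_0(z)$, and \eqref{oneside} at $\zeta'$ would give $G(z)\le G(\zeta')+\frac1{2q}<G(z)$, a contradiction.

We apply Lemma \ref{select} with $U=\Om\setminus S$, $w=e^{pG}$ and $r=r_0/C_3$, where $C_3\ge e^n$ is a large constant. Hypothesis (i) follows from \eqref{twoside}, and (iii) from \eqref{peak}. If $\de(z)<\ve/2$, then (ii) holds because $|\nabla f|\le1$ and $w(z)\ge e^{-1/2}$. If $\de(z)\ge\ve/2$, then $|f|\le e\,w(z)$ on $B(z,e^{-n}r_0(z))$ by \eqref{twoside}, and (ii) follows from the Schwarz lemma. We obtain $f_0,\dots,f_n\in\F$ with
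$$\Lambda^{-C}e^{(p+n\nu)G}\le\max_j|f_j|\le e^{pG}$$
on $\Om\setminus S$, hence on $\ov\Om$ by continuity. This is (b), with $c_n=n\nu$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{limits}]
(a) The functions $f_{j,k}$ just constructed for $S=S_k$ are uniformly bounded and uniformly Lipschitz. Along a subsequence they converge uniformly on $\ov\Om$, and $G_{S_k}\to g$ almost everywhere. The stated inequalities then hold almost everywhere. They hold everywhere because all three terms are plurisubharmonic.

(b) Take $a=0$, and write $G=G_0$ and $\mathcal A=\mathcal A(0;\cdot)$. Clearly $\gamma^{(p)}(0;\cdot)\le\mathcal A$. By Zwonek \cite{Zw}, on a bounded hyperconvex domain $\mathcal A$ is continuous and $G(z)-\log\mathcal A(z)\to0$ as $z\to0$. In particular $\log\mathcal A$ is plurisubharmonic.

By homogeneity we may assume $\mathcal A(v)=1$. Fix $\eta>0$; the constants below do not depend on $p$. The compact set $\{\mathcal A\le e^{-\eta}\}$ is circled and polynomially convex, and does not contain $v$. So some homogeneous polynomial $P$, of degree $k\ge1$, satisfies $P(v)=1$ and $|P|\le(e^\eta\mathcal A)^k$. Multiply a power of $P$ by fewer than $k$ linear factors. This gives, for each $p$, a homogeneous polynomial $P_p$ of degree $p$ with $P_p(v)=1$ and $|P_p|\le Ce^{2\eta p}e^{pG}$ on a fixed small ball about $0$.

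Let $\chi$ be a cut-off function supported in that ball and equal to $1$ near $0$. By Lemma \ref{decay}, for $p\ge2$ Proposition \ref{dbar} applies with
$$h=\chi P_p,\qquad\va=2(p+n)G,\qquad\ve=p^{-C},\qquad B=Ce^{2\eta p}.$$
It gives $F$ such that $F-P_p$ vanishes to order at least $p+1$ at $0$. Moreover $|F|\le p^Ce^{2\eta p}$ near $\partial\Om$, hence on $\Om$. Thus $\liminf_p\gamma^{(p)}(0;v)\ge e^{-2\eta}$, and we let $\eta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{psh}]
(a) Here constants may depend on $u$. Choose $\ve=p^{-C}\le\ve_0$ such that $|u(z)-u(\zeta)|\le1/(2p)$ whenever $|z-\zeta|\le\ve$. Let $\F$ be the family of holomorphic $f$ with $|f|+|\nabla f|\le e^{pu}$ on $\Om$. Theorem \ref{ext} with $\va=2pu$, and Cauchy's estimates outside $L_{\ve/2}$, give for each $z\in\Om$ a function $F_z\in\F$ with $|F_z(z)|\ge\ve^Ce^{pu(z)}$. So Lemma \ref{select} applies with $U=\Om$, $w=e^{pu}$, and $r$ a sufficiently high fixed power of $\ve$. This proves (a).

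(b) On a bounded domain with continuous boundary, every function in $PSH(\Om)\cap C(\ov\Om)$ is a uniform limit of smooth plurisubharmonic functions defined near $\ov\Om$ \cite[Theorem 1]{AHP}. Apply (a) to these functions.

(c) Since $\Om$ is hyperconvex, $u$ is a decreasing limit of functions in $PSH^-(\Om)\cap C(\ov\Om)$ \cite[Theorem 2.1]{Ce}. By the result quoted in (b), we may therefore assume that $u\le0$ is Lipschitz. Take $f_0,\dots,f_n$ as in (a). Put $f:=(n+1)^{-1/2}\sum\xi_jf_j$, with $\xi$ uniformly distributed on the unit sphere of $\C^{n+1}$. Then $|f|\le e^{pu}\le1$, and unitary invariance gives $\mathbb E\log|f|\ge\max_j\log|f_j|-C$. So for some $\xi$, the nonnegative function $u-\frac1p\log|f|$ has integral at most $C(\log p)/p$.
\end{proof}

\section{Proof of Proposition \ref{sharp}}

The examples rest on the fact that a plurisubharmonic function can have a logarithmic pole of small mass, whereas a zero of a holomorphic function has order at least one. This is also the principle behind Sibony's example \cite{Si}. We use it in the following form. If $h$ is holomorphic on the unit disc and $k\ge1$, then
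\begin{equation}\label{roots}
|h(0)|\le\max_{\omega^k=1}|h(\omega/2)|+2^{1-k}\sup|h|.
\end{equation}
Indeed, if $h=\sum h_i\zeta^i$, the mean of the values $h(\omega/2)$ is $\sum_{i\ge0}h_{ik}2^{-ik}$.

\begin{proof}[Proof of (a)]
For $x\in\C$ with $|x|<2$, put
$$\ell_j(x):=|x|^2-|x-1/j|^2,\qquad\zeta_j(x):=j^3(x-1/j),$$
$$\psi_j:=8^{-j}\log\max\{|\zeta_j^{\,j}-2^{-j}|,\,4^{-j}\}.$$
The functions $\ell_j$ are affine. For large $j$, the function $\psi_j$ is subharmonic, $|\psi_j|\le2^{-j}$, and its Lipschitz constant is at most $j^42^{-j}$. So for $j_0$ large,
$$\va:=\sup_{j\ge j_0}(\ell_j+\psi_j)$$
is subharmonic and Lipschitz. If $|\zeta_j(x)|<1$, $i\ne j$ and $m=\min\{i,j\}\ge j_0$, then
$$\ell_j(x)-\ell_i(x)\ge\tfrac1{16}m^{-4}-m^{-6}\ge2^{1-m}.$$
Hence $\va=\ell_j+\psi_j$ on the disc $\{|\zeta_j|<1\}$.

Let
$$\Om:=\{(x,y)\in\C^2:\max\{\log|x|,\ \log|y|+\va(x)\}<0\}.$$
This is a bounded pseudoconvex domain. Near any boundary point $(x_0,y_0)$, its defining function is Lipschitz and decreases at a definite rate in the direction $-(\tau x_0,y_0)$, for small $\tau>0$. So $\Om$ is a Lipschitz domain.

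Given a large $p$, choose $j$ with $8^j/32<p\le8^j/4$. Put $a:=(1/j,0)$ and $z:=(1/j,\frac12e^{-\va(1/j)})$. These points stay in a fixed compact subset of $\Om$. The competitor $\max\{\log\frac{|x-1/j|}2,\log|y|+\va(x)\}$ and the Schwarz lemma on the disc $x=1/j$ show that $G_a(z)=-\log2$.

Let $f=\sum g_k(x)y^k\in\I^p_a$ with $|f|\le1$. Then $|g_k|\le e^{k\va}$ for all $k$, and $g_k(1/j)=0$ for $k<p$. For $p\le k\le2p$, the number $\beta:=k8^{-j}$ lies in $[1/32,1/2]$. There is a holomorphic function $h$ on the unit disc with $|h\circ\zeta_j|=|g_k|e^{-k\ell_j}$, and it satisfies
$$|h(\zeta)|\le\max\{|\zeta^j-2^{-j}|,4^{-j}\}^\beta\le2.$$
By \eqref{roots}, $|h(0)|\le4^{-j\beta}+2^{2-j}$. Since $e^{k\psi_j(1/j)}=2^{-j\beta}$, we get
$$|g_k(1/j)|e^{-k\va(1/j)}\le2^{-j\beta}+2^{2-j(1-\beta)}\le5\cdot2^{-j/32}\le5p^{-1/96}.$$
Summing the series at $z$ gives $|f(z)|\le(10p^{-1/96}+2^{-p})2^{-p}$, which proves (a).
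\end{proof}

\begin{proof}[Proof of (b) and (c)]
For $b\in\C$ with $|b|=1/2$, the functions
$$\phi_b(z):=\frac{\sqrt3}2\,\frac{z_1}{1-\bar bz_2},\qquad\psi_b(z):=\frac{z_2-b}{1-\bar bz_2}$$
are the components of an automorphism of the ball. For $\mu\ge1$ and an integer $m\ge2$, put
$$S_{b,m}:=\{\psi_b=0,\ \phi_b^m=e^{-\mu}\},$$
$$u_{b,m}:=\log|1-e^\mu\phi_b^m|+\frac{8\mu}{\log m}\log|\psi_b|-e^{\mu-\sqrt m/2}.$$
The set $S_{b,m}$ consists of $m$ points, on which $1-|z|^2=\frac34(1-e^{-2\mu/m})$.

We claim that $u_{b,m}\le0$ on the ball. Where $|\psi_b|\le m^{-1/4}$, the first term is at most $2\mu$ and the second is at most $-2\mu$. Elsewhere $|\phi_b|^m\le(1-m^{-1/2})^{m/2}\le e^{-\sqrt m/2}$, so the third term absorbs the first. Thus $u_{b,m}$ is a competitor for the Green function with poles on $S_{b,m}$, and
\begin{equation}\label{value}
u_{b,m}(0)=-\frac{8\mu\log2}{\log m}-e^{\mu-\sqrt m/2}.
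\end{equation}

(b) Let $k$ be a large integer, $m:=\lceil e^{24Tk}\rceil$ and $N:=km$, so that $\log N\le25Tk$. Given $p\le k$, take $\mu:=k/p$. Let $S$ be the union of the sets $S_{b,m}$ over all $b$ with $(2b)^k=1$. It has $N$ points, at distance at least $1/(2m)\ge1/N$ from the sphere. Adding the functions $u_{b,m}$, and using \eqref{value} and $8\log2<6$, we get
$$G_S(0)\ge-\frac\mu{4T}.$$
If $f\in\I^p_S$ and $|f|\le1$, the Schwarz lemma on the disc $z_2=b$ gives $|f(0,b)|\le e^{-p\mu}=e^{-k}$. By \eqref{roots}, $|f(0)|\le e^{-k}+2^{1-k}\le e^{-k/2}$. Therefore
$$G^{(p)}_S(0)\le-\frac\mu2\le TG_S(0)-\frac k{4p},$$
and (b) holds with $c=1/(100T)$.

(c) Take $\mu=1$, distinct points $b_i$ of modulus $1/2$, and $m_{ij}:=\lceil\exp2^{i+j}\rceil$ for $i,j\ge1$. The set $S:=\bigcup_{i,j}S_{b_i,m_{ij}}$ is discrete in the ball. By \eqref{value}, the sum $\sum_{i,j}u_{b_i,m_{ij}}$ is finite at $0$. It is a competitor for $G_S$, so $G_S(0)>-\infty$.

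On the disc $z_2=b_i$, with coordinate $\phi_{b_i}$, the sets $S_{b_i,m_{ij}}$ are disjoint, and each contributes $m_{ij}(1-e^{-1/m_{ij}})\ge1/2$ to the Blaschke sum. So a bounded holomorphic function $f$ vanishing on $S$ vanishes on all these discs. For small $z_1$, the function $f(z_1,\cdot)$ then has infinitely many zeros on the circle $|z_2|=1/2$. Hence $f\equiv0$.
\end{proof}

\begin{thebibliography}{Ay-Za}

\bibitem[AHP]{AHP} B. Avelin, L. Hed, H. Persson, \emph{Approximation and bounded plurisubharmonic exhaustion functions beyond Lipschitz domains}, arXiv:1210.7105.

\bibitem[Ay-Za]{Ay-Za} A. Aytuna, V. Zakharyuta, \emph{On Lelong--Bremermann lemma}, Proc. Amer. Math. Soc. 136 (2008), 1733--1742.

\bibitem[Ca]{Ca} D. Catlin, \emph{Boundary behavior of holomorphic functions on pseudoconvex domains}, J. Differential Geom. 15 (1980), 605--625.

\bibitem[Ce]{Ce} U. Cegrell, \emph{The general definition of the complex Monge--Amp\`ere operator}, Ann. Inst. Fourier 54 (2004), 159--179.

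\bibitem[De1]{De1} J.-P. Demailly, \emph{Mesures de Monge--Amp\`ere et mesures pluriharmoniques}, Math. Z. 194 (1987), 519--564.

\bibitem[De2]{De2} J.-P. Demailly, \emph{Regularization of closed positive currents and intersection theory}, J. Algebraic Geom. 1 (1992), 361--409.

\bibitem[Di-Fo]{Di-Fo} K. Diederich, J. E. Forn\ae ss, \emph{Pseudoconvex domains: an example with nontrivial Nebenh\"ulle}, Math. Ann. 225 (1977), 275--292.

\bibitem[Di-Th]{Di-Th} Nguyen Quang Dieu, P. J. Thomas, \emph{Convergence of multipole Green functions}, arXiv:1407.0417.

\bibitem[Fo-Wi]{Fo-Wi} J. E. Forn\ae ss, J. Wiegerinck, \emph{Approximation of plurisubharmonic functions}, Ark. Mat. 27 (1989), 257--272.

\bibitem[Ha-Si]{Ha-Si} M. Hakim, N. Sibony, \emph{Spectre de $A(\ov\Om)$ pour des domaines born\'es faiblement pseudoconvexes r\'eguliers}, J. Funct. Anal. 37 (1980), 127--135.

\bibitem[Har]{Har} P. S. Harrington, \emph{The order of plurisubharmonicity on pseudoconvex domains with Lipschitz boundaries}, Math. Res. Lett. 15 (2008), 485--490.

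\bibitem[Ho]{Ho} L. H\"ormander, \emph{An introduction to complex analysis in several variables}, 3rd ed., North-Holland, 1990.

\bibitem[Ko]{Ko} J. J. Kohn, \emph{Global regularity for $\db$ on weakly pseudo-convex manifolds}, Trans. Amer. Math. Soc. 181 (1973), 273--292.

\bibitem[Le]{Le} P. Lelong, \emph{Fonction de Green pluricomplexe et lemmes de Schwarz dans les espaces de Banach}, J. Math. Pures Appl. 68 (1989), 319--347.

\bibitem[Ni]{Ni} S. Nivoche, \emph{The pluricomplex Green function, capacitative notions, and approximation problems in $\C^n$}, Indiana Univ. Math. J. 44 (1995), 489--510.

\bibitem[Oh-Ta]{Oh-Ta} T. Ohsawa, K. Takegoshi, \emph{On the extension of $L^2$ holomorphic functions}, Math. Z. 195 (1987), 197--204.

\bibitem[Si]{Si} N. Sibony, \emph{Prolongement des fonctions holomorphes born\'ees et m\'etrique de Carath\'eodory}, Invent. Math. 29 (1975), 205--230.

\bibitem[Zw]{Zw} W. Zwonek, \emph{Regularity properties of the Azukawa metric}, J. Math. Soc. Japan 52 (2000), 899--914.

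\end{thebibliography}

\end{document}
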